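# Flat unitary connections on a nonorientable surface: the cohomology in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equivariant Poincaré series of $\mathrm{Hom}(\pi_1\Sigma,U(n))$ for every closed nonorientable surface $\Sigma$ and every $n$. It is given by the coherent cohomology of logarithmic forms on explicit resolutions of resultant hypersurfaces. We deduce closed formulas for the Betti numbers in ranks four and five, and we disprove Baird's equivariant formality conjecture in every rank $n\ge4$.

## 1. Introduction

Let $\Sigma$ be the connected sum of $g+1$ real projective planes, $g\ge0$, and let
$$X_n=\mathrm{Hom}(\pi_1\Sigma,U(n))=\{(a_0,\dots,a_g)\in U(n)^{g+1}:a_0^2\cdots a_g^2=1\}.$$
The group $U(n)$ acts by conjugation. Cohomology has complex coefficients.

### Previous results

For orientable surfaces, Atiyah and Bott [AB] computed the equivariant Poincaré series by showing that the Yang–Mills stratification is perfect. Ho and Liu developed the nonorientable theory [HL1, HL2]. There the stratification is not perfect, and the difficulty is to determine its connecting maps.

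Baird computed the series in rank two [B1]. Ho and Liu conjectured a rank three formula, equivalent to "antiperfection" of the stratification [HL3]. Baird proved it, and showed that antiperfection fails for $n\ge4$ [B2].

Baird also conjectured that $X_n$ is equivariantly formal, meaning that $H^*_{U(n)}(X_n)$ is free over $H^*(BU(n))$; see [B2]. He proved formality for $SU(2)$ and $SU(3)$ [B1, B3]. A computer-based counterexample for $SU(5)$ was withdrawn, and [B3] has counterexamples only for punctured surfaces.

For $n\ge4$ and $g\ge1$, to my knowledge, the Betti numbers were known only in the low degrees controlled by the gauge group [Ra].

### New results

For $1\le p\le q$, let $Z_{p,q}$ be the variety of triples $(f,h,V^\bullet)$. Here $f,h\in\mathbb C[z]$ are monic of degrees $p,q$, and
$$\mathbb C[z]/(f)=V^0\supset V^1\supset\dots\supset V^p=0$$
is a complete flag with $zV^i\subset V^{i-1}$ and $h\bmod f\in V^{p-1}$. Let $D$ be the reduced locus where $f$ and $h$ have a common root. We will see that $(Z_{p,q},D)$ is a log resolution of the resultant hypersurface in $\mathbb A^{p+q}$. Put $Z_{0,q}=\{h\}=\mathbb A^q$ with $D=\emptyset$, and $Z_{q,p}=Z_{p,q}$.

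Scaling the roots defines a $\mathbb C^*$-action, for which the $i$th elementary symmetric function of the roots has weight $i$. Set
$$\mathcal E_{p,q}=\Lambda^\bullet\big(\Omega^1_{Z_{p,q}}(\log D)^{\oplus g}\big)(-D).$$
Give a class of weight $w$ and exterior degree $j$ the degree $2w-j+2pq(g-1)$. Let $P^i_{p,q}(t)$ be the resulting Hilbert series of $H^i(Z_{p,q},\mathcal E_{p,q})$.

**Theorem A.** *For all $n\ge1$ and $g\ge0$,*
$$P_t^{U(n)}(X_n)=\sum_{p+q=n}\ \sum_{i\ge0}t^i\,P^i_{p,q}(t).$$

The groups on the right are finitely generated modules over a polynomial ring. Thus, for given $n$ and $g$, one finite computation in commutative algebra gives all the Betti numbers. For closed formulas, put $\chi_{p,q}=\sum_i(-1)^iP^i_{p,q}$ and
$$G_m=\prod_{j=1}^m\frac{(1+t^{2j-1})^g}{1-t^{2j}},\qquad B_m=(1-t^{2m})\,G_m^2.$$

**Theorem B.** *We have $\chi_{0,q}=G_q$. For $1\le p\le q$,*
$$\chi_{p,q}=G_{q-p}\,t^{2pq(g-1)-p}\sum_{\substack{n_1+\dots+n_r=p\\ n_a\ge1}}(-1)^{p-r}\prod_{a=1}^r t^{(1-g)n_a^2}B_{n_a}\frac{t^{2(n_a+n_{a+1})}}{1-t^{2(n_a+n_{a+1})}},$$
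*where $n_{r+1}=q-p$. For $q\ge2$,*
$$P^1_{2,q}=G_{q-2}\frac{t^{4q(g-1)-g+5}(1+t)^{2g}}{(1-t^2)^2(1-t^4)}\sum_{d,e\ge1}\binom{2g}{g+1-d-e}t^{(2q-3)d-3e}(1-t^{2e})(1-t^{4e}).$$
*In ranks four and five,*
$$P_t^{U(4)}(X_4)=2G_4+2\chi_{1,3}+\chi_{2,2}+(1+t)P^1_{2,2},$$
$$P_t^{U(5)}(X_5)=2\big(G_5+\chi_{1,4}+\chi_{2,3}+(1+t)P^1_{2,3}\big).$$

For $n\le3$ there is no higher cohomology. The values
$$\chi_{1,1}=\frac{t^g(1+t)^{2g}}{(1-t^2)^2},\qquad \chi_{1,2}=\frac{t^{3g}(1+t)^{3g}}{(1-t^2)^2(1-t^4)}$$
then recover the formulas of Baird and Ho–Liu.

**Theorem C.** *The $H^*(BU(n))$-torsion submodule of $H^*_{U(n)}(X_n)$ has Poincaré series at least $\sum_{p+q=n}\sum_{i>0}t^iP^i_{p,q}$, coefficientwise. It is nonzero whenever $n\ge4$ and $g\ge1$, so Baird's conjecture is false. For $g\ge1$, equivariant formality also fails for $SU(n)$ with $n\ge5$, for $Sp(n)$ with $n\ge4$, and for $SO(n)$ with $n\ge8$.*

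We do not determine the cup product. For $n\ge6$, we do not have a closed form for each individual $P^i_{p,q}$.

### Method and credit

We resolve the unstable locus by chains of destabilizing isotropic subbundles. An Euler class argument splits the result into pieces depending only on the oriented double cover (§5). Hecke operators identify these pieces with coherent cohomology (§4).

Complexes of destabilizing subobjects go back to Quillen [Gr] and Orlik [Or], and spaces of generically defined flags appear in [Bar]. The Euler class argument extends Baird's rank three argument [B2]. The variety $Y$ below is, up to an affine line, Bălibanu's compactified universal centralizer [Bal]. Its role was suggested by [BFM], [Te] and [RW].

We write $P(M)$ for the Hilbert series of $M$, and $t^aM$ for $M$ with degrees raised by $a$. Apart from the extra shift in $\mathcal E_{p,q}$, a $j$-form of weight $w$ has degree $2w-j$.

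## 2. The variety $Y$

Fix $k\ge1$. Let $A=\mathbb C[x_1,\dots,x_k]^{S_k}$, so that $\mathfrak c=\operatorname{Spec}A$ is the space of polynomials $f=\prod(z-x_a)$. Let $Y$ be the variety of pairs $(f,V^\bullet)$, where $V^\bullet$ is a complete flag in $V=\mathbb C[z]/(f)$ with $zV^i\subset V^{i-1}$.

Give the section $z^i$ of $V$ weight $i$, and put $L_i=V^{i-1}/V^i$. For $0<i<k$, the map $z:L_{i+1}\to L_i$ vanishes on the locus $D_i$ where $V^i$ is an ideal. Thus $\mathcal O(-D_i)=t^2L_{i+1}L_i^{-1}$. Put $D_Y=\sum D_i$ and
$$J=\{(f,\rho):\rho\text{ is a unit of }\mathbb C[z]/(f)\}.$$

**Lemma 2.1.** *The variety $Y$ is smooth of dimension $2k-1$, the divisor $D_Y$ has simple normal crossings, and $Y\setminus D_Y=J/\mathbb C^*$. The map $Y\to\mathfrak c$ is flat with integral fibres, and $D_Y$ contains no fibre.*

*Proof.* Consider the map sending $f$ and a basis of $V$ to the matrix of $z$. It is a submersion to $\mathfrak{gl}_k$, because companion matrices are transverse to their conjugacy classes. In a basis adapted to the flag, $Y$ and the $D_i$ are cut out by distinct matrix entries. This gives the first two assertions.

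Off $D_Y$, a generator $\rho$ of $V^{k-1}$ is a unit, and $V^{k-j}=\langle\rho,z\rho,\dots,z^{j-1}\rho\rangle$. This gives the third.

The ring $V$ has finitely many ideals. Apply the preceding description to their subquotients. In a fibre, the locus lying on exactly $r-1$ of the $D_i$ then has dimension $k-r$. So $Y\to\mathfrak c$ is flat, and each fibre is a local complete intersection with a smooth irreducible dense open subset. ∎

Let $\widetilde Y$ be the total space of $L_k$. Then $\widetilde Y\setminus J$ is a simple normal crossing divisor. The logarithmic 1-forms on $\widetilde Y$ invariant under fibrewise scaling form a bundle $\mathcal W$ on $Y$, with
$$0\to\Omega^1_Y(\log D_Y)\to\mathcal W\to\mathcal O\to0.$$
For $\lambda\in\mathbb Z^k$ set
$$\mathcal S=\Lambda^\bullet(\mathcal W^{\oplus g}),\qquad \mathcal N_\lambda=L_k^{-\lambda_k}\Big(-\sum_{i<k}\lambda_iD_i\Big),\qquad \mathcal E_\lambda=\mathcal S(-D_Y)\otimes\mathcal N_\lambda.$$

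Take $k=p\le q$. Division with remainder, $h=fh'+\rho$, gives $Z_{p,q}=\mathbb A^{q-p}\times\widetilde Y$ and $Z_{p,q}\setminus D=\mathbb A^{q-p}\times J$. On $Z_{p,q}$, the remainder $\rho$ has weight $q$. Decomposing by degree in $\rho$ gives
$$P^i_{p,q}=G_{q-p}\,t^{2pq(g-1)}\sum_{d\ge1}t^{2qd}\,P\big(H^i(Y,\mathcal E_{(0,\dots,0,d)})\big).\tag{2.1}$$

### Plücker coordinates

Define a basis $\varpi_1,\dots,\varpi_k$ of $\mathbb Z^k$ by $(\varpi_j)_i=\max(0,i+j-k)$, and write $\lambda=-\sum m_j(\lambda)\varpi_j$. With $\lambda_0=0$, the function $i\mapsto\lambda_i$ is concave exactly when $m_j(\lambda)\ge0$ for all $j<k$. Up to a degree shift, $\mathcal N_{\varpi_j}=(\det V^{k-j})^{-1}$.

Let $H_j=\mathbb C[x_1,\dots,x_k]^{S_j\times S_{k-j}}$ and $y_a=\rho(x_a)$. For $c\in H_j$ put
$$\Delta_c=\sum_{|S|=j}\frac{c(x_S,x_{S^c})}{\prod_{a\in S,\,b\notin S}(x_a-x_b)}\prod_{a\in S}y_a.\tag{2.2}$$
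The functionals $\rho\mapsto\sum_a x_a^my_a/f'(x_a)$, for $0\le m<k$, form a basis of $V^*$. By Cauchy–Binet, the corresponding coordinates of $\rho\wedge\dots\wedge z^{j-1}\rho$ are the $\pm\Delta_c$, where $c$ runs through the Schur basis of $H_j$ over $A$. Thus $\Delta_c$ is a section of $\mathcal N_{\varpi_j}$ of degree $\deg c-2j(k-j)$. These sections embed $Y$ in a product of projective spaces over $\mathfrak c$.

Now pass to the space of distinct ordered roots. In the coordinates $y_a$, the Plücker coordinates are unit multiples of the monomials $\prod_{a\in S}y_a$. So $Y$ becomes the product of the base and the permutohedral toric variety, with boundary $D_Y$. The components of $D_i$ correspond to the subsets $S$ of size $i$. Along such a component, $y_a$ has order one for $a\in S$ and order zero otherwise.

Put $\eta_a=-\log y_a$. The forms $dx_a,d\eta_a$ frame $\mathcal W$ here. Write $d_s$ for the differential in the $s$th copy of $\mathcal W$. Every section of $\mathcal S\otimes\mathcal N_\lambda^{-1}$ therefore expands as
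$$\sigma=\sum_\nu y^{-\nu}\sigma_\nu,\qquad \sum_a\nu_a=\lambda_k,\quad\sum_{a\in S}\nu_a\le\lambda_{|S|}\ \text{ for all }S,\tag{2.3}$$
where $\sigma_\nu$ is a polynomial in the $d_sx_a$ and $d_s\eta_a$ with coefficients depending only on $x$.

### Euler characteristics

The equations in the proof of Lemma 2.1 give, in equivariant K-theory and recording only weights,
$$[\mathcal W]=k+\sum_{e=1}^kt^{2e}+(1-t^2)\sum_{i<j}L_jL_i^{-1}.\tag{2.4}$$
Hence $\det\mathcal W$ is trivial of weight $k$. It follows that, as graded sheaves,
$$\mathcal S^\vee\cong\mathcal S,\qquad \omega_{Y/\mathfrak c}\cong t^{k-k^2}\mathcal O(-D_Y).\tag{2.5}$$

For $I=\{i_1<\dots<i_{r-1}\}\subset\{1,\dots,k-1\}$, put $i_0=0$, $i_r=k$ and $n_a=i_a-i_{a-1}$. Define $\kappa=(g-1)k^2+k$ and
$$\Phi_I(\lambda)=t^{2(g-1)\sum_{a<b}n_an_b-2(k-n_r)\lambda_k}\prod_{a=1}^rB_{n_a}\prod_{a=1}^{r-1}\frac{t^{2(n_a+n_{a+1})(\lambda_{i_a}+1)}}{1-t^{2(n_a+n_{a+1})}}.$$

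**Lemma 2.2.** $\displaystyle t^\kappa\sum_i(-1)^iP(H^i(Y,\mathcal E_\lambda))=\sum_I(-1)^{k-1-|I|}\Phi_I(\lambda).$

*Proof.* The fixed point formula applies because $Y$ is projective over the positively graded ring $A$. At a fixed point, $f=z^k$ and the flag is monomial. The condition $zV^i\subset V^{i-1}$ says that the weights of $L_1,\dots,L_k$ are
$$i_1-1,\dots,i_0;\quad i_2-1,\dots,i_1;\quad\dots;\quad i_r-1,\dots,i_{r-1}$$
for some $I$.

Consider the last term of (2.4). Pairs inside block $a$ contribute $\sum_{e=1}^{n_a-1}(t^{-2e}-1)$. Pairs between block $a$ and earlier blocks contribute $\sum_{e=1}^{n_a}(t^{2e}-t^{2(i_{a-1}+e)})$. So
$$[\mathcal W]=\sum_a\sum_{e=1}^{n_a}(t^{2e}+t^{2-2e}).$$
The bundle $\mathcal O(-D_i)$ has weight $n_a+n_{a+1}$ if $i=i_a$, and weight zero if $i\notin I$. The bundle $L_k$ has weight $k-n_r$. Consequently
$$[\Omega^1_Y]=\sum_a\Big(\sum_{e=1}^{n_a}t^{2e}+\sum_{e=1}^{n_a-1}t^{-2e}\Big)+\sum_{a<r}t^{2(n_a+n_{a+1})}.$$
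The fibre of $\mathcal S$ has series $\prod_at^{-gn_a^2}\prod_{e\le n_a}(1+t^{2e-1})^{2g}$. Multiplying these factors, the local contribution is $(-1)^{k-r}t^{-\kappa}\Phi_I(\lambda)$. ∎

## 3. Cones of subbundles

Let $C$ be the oriented double cover of $\Sigma$. It has genus $g$. Choose a complex structure for which the deck transformation $\tau$ is antiholomorphic.

For a vector bundle $E$ on $C$, consider the set of subbundles of rank $i\ge1$ and degree at least $m$. The Quot scheme of subsheaves of rank $i$ and degree exactly $m$ maps onto this set by saturation. Give the set the quotient topology. Having the same generic fibre is a Zariski closed equivalence relation, so the quotient is compact Hausdorff.

The inclusion of the space for $m+1$ into the space for $m$ is continuous, as one sees using pairs of subsheaves of relative colength one. It is therefore a closed embedding. Its complement is the usual variety of subbundles of degree $m$. Containment is a closed relation. In families these spaces are proper over the base and commute with base change.

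Let $\mathcal P=\bigsqcup\mathcal P_i$ be a collection of nonzero subbundles, with each $\mathcal P_i$ closed in such a space. Define $\Gamma(\mathcal P)$ as the space of formal sums $\sum t_iF_i$, with $t_i\ge0$ and $F_i\in\mathcal P_i$, whose terms with $t_i>0$ form a chain. It is a closed subset of the product of the open cones on the $\mathcal P_i$. If $\mathcal P$ is empty, it is a point.

**Lemma 3.1.** *Suppose that $F_0\in\mathcal P$, and that $F\cap F_0\in\mathcal P$ for all $F\in\mathcal P$. Then $H_c^*(\Gamma(\mathcal P))=0$.*

*Proof.* If $\mathcal P$ has a greatest element, then $\Gamma(\mathcal P)$ has $[0,\infty)$ as a factor, and the claim follows.

In general, assign to a chain the least rank $a$ of a member not contained in $F_0$, with $a=\infty$ if there is none. The sets $\{a\ge a_0\}$ are closed. The set $\{a=\infty\}$ is $\Gamma(\mathcal P_{\subset F_0})$. On $\{a=a_0\}$, forget the terms of rank less than $a_0$. The fibres of this map are the spaces $\Gamma(\mathcal P_{\subset F_{a_0}\cap F_0})$. All these collections have a greatest element, so every stratum has $H_c^*=0$. ∎

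Call a bundle *positive* if all its Harder–Narasimhan slopes are positive. Let $E_{>0}$ be the largest positive subbundle of $E$. Subsheaves of $E/E_{>0}$ have degree at most zero, so
$$\deg(F\cap E_{>0})\ge\deg F\qquad\text{for all }F\subset E.\tag{3.1}$$

### Cohomological conventions

For a representable map $\pi:\mathcal Y\to\mathcal X$ to a smooth stack, we use the bivariant groups [FM]
$$\mathbb H^i(\mathcal Y/\mathcal X)=\operatorname{Hom}(R\pi_!\mathbb C,\mathbb C[i]).$$
We omit $\mathcal X$ when it is clear. Over an oriented manifold, this is Borel–Moore homology graded by codimension. The following properties are standard.

1. There are proper pushforwards, open restrictions, and a long exact sequence for a closed subset. All commute with pullback along any map $\mathcal X'\to\mathcal X$.
2. We have $\mathbb H(\mathcal X/\mathcal X)=H^*(\mathcal X)$ and $\mathbb H(\mathcal Y\times\mathbb R)=t^{-1}\mathbb H(\mathcal Y)$.
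3. Suppose $\pi$ factors through a relatively oriented map of smooth stacks $\mathcal X'\to\mathcal X$ of real codimension $c$, possibly negative. Then $\mathbb H(\mathcal Y/\mathcal X)=t^c\,\mathbb H(\mathcal Y/\mathcal X')$.
4. Removing a closed subset of $\mathcal X$ over which the fibres have $H_c^*=0$ does not change $\mathbb H$.

Our base stacks are increasing unions of bounded open substacks. These are quotients of manifolds by Lie groups, obtained by framing the sections of a large twist of $E$. Sheaves are taken in the equivariant derived category [BL].

Our cones are stratified by products of Euclidean spaces and stacks of flags. Only finitely many strata have codimension below a given bound. In each stratum, the complements of the bounded parts have codimension tending to infinity. So any fixed range of degrees can be computed on a finite-dimensional approximation to the base. In §4 this approximation is a smooth complex variety.

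## 4. Bundles on the double cover

Let $\mathrm{Bun}_{k,d}$ be the stack of bundles of rank $k$ and degree $d$ on $C$. Fix $o\in C$ and a symplectic basis $e_s,e_s'$ of $H^1(C)$ with $e_s'e_s=[o]$. For the universal bundle write
$$(m-1)!\,\mathrm{ch}_m=u_m+\sum_{s=1}^g(\alpha_{m,s}e_s+\beta_{m,s}e_s')+\phi_m[o],\qquad1\le m\le k.$$
Here $\phi_1=d$. By [AB], the other classes freely generate $H^*(\mathrm{Bun}_{k,d})$ as a graded commutative algebra. This cohomology is therefore pure, with Poincaré series $B_k$. Also by [AB], it surjects onto the cohomology of any open union of Harder–Narasimhan strata.

Let $\lambda\in\mathbb Z^k$ and $d=\lambda_k$. Let $\Gamma_\lambda\to\mathrm{Bun}_{k,d}$ be the family of cones on the nonzero proper subbundles $F$ with $\deg F>\lambda_{\operatorname{rk}F}$. Put $\Theta_\lambda=\mathbb H(\Gamma_\lambda)$. This section proves the following.

**Theorem 4.1.** *For every $\lambda\in\mathbb Z^k$,*
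$$P(\Theta_\lambda)=t^{(g-1)k^2+1}\sum_it^iP\big(H^i(Y,\mathcal E_\lambda)\big).$$

### A complex computing $\Theta_\lambda$

For $I\subset\{1,\dots,k-1\}$, let $\mathcal F_{I,\lambda}$ be the space of flags $(F_i)_{i\in I}$ with $\operatorname{rk}F_i=i$ and $\deg F_i>\lambda_i$. It is proper over $\mathrm{Bun}_{k,d}$. Put
$$K_I(\lambda)=\mathbb H(\mathcal F_{I,\lambda}),\qquad K_\ell(\lambda)=\bigoplus_{|I|=\ell}K_I(\lambda).$$
The alternating sum of the pushforwards that forget one step makes $K_\bullet(\lambda)$ a chain complex, with $K_0(\lambda)=H^*(\mathrm{Bun}_{k,d})$.

**Proposition 4.2.**

(a) $P(K_I(\lambda))=\Phi_I(\lambda)$.

(b) $P(\Theta_\lambda)=\sum_\ell t^{-\ell}P(H_\ell K_\bullet(\lambda))$.

(c) *If $\lambda$ is concave, then $K_\bullet(\lambda)$ is a resolution of $H^*(\mathrm{Bun}_{\le\lambda})$. Here $\mathrm{Bun}_{\le\lambda}$ is the open substack where the Harder–Narasimhan polygon lies on or below $\lambda$.*

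*Proof.* (a) Filter $\mathcal F_{I,\lambda}$ by the closed subsets
$$\sum_{i\in I}(\deg F_i-\lambda_i)\ge e.\tag{4.1}$$
Each level is a finite disjoint union of the smooth stacks $\mathcal F_\nu$ of flags with fixed degrees $\nu_i>\lambda_i$. The stack $\mathcal F_\nu$ is an iterated vector bundle stack over the product of the moduli stacks of its graded pieces. So its Poincaré series is $\prod B_{n_a}$. By Riemann–Roch, its complex codimension is
$$(g-1)\sum_{a<b}n_an_b+\sum_{a<r}(n_a+n_{a+1})\nu_{i_a}-(k-n_r)d.$$

Let $\overline{\mathcal F}_\nu$ be Laumon's stack of flags of subsheaves of degrees $\nu_i$. It is smooth, and proper over $\mathrm{Bun}_{k,d}$ [La]. Saturation maps it to the closed set $\{\deg F_i\ge\nu_i\text{ for all }i\}$, isomorphically over $\mathcal F_\nu$. The generators of $H^*(\mathcal F_\nu)$ extend to $\overline{\mathcal F}_\nu$ as Künneth components of Chern characters. Pushing forward products of these classes lifts every class on a level to the corresponding closed subset (4.1). So all connecting maps vanish, and summing over $\nu$ proves (a).

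(b) The cone $\Gamma_\lambda$ is glued from the spaces $\mathcal F_{I,\lambda}\times[0,\infty)^I$. Filtering by chain length gives the spectral sequence of the cubical diagram $(\mathcal F_{I,\lambda})_I$. Its first page is $\bigoplus_\ell t^{-\ell}K_\ell(\lambda)$, with the differential above.

Let $Q_I$ parametrize generically nested tuples of subsheaves of ranks $i\in I$ and degrees greater than $\lambda_i$. The map $Q_I\to\mathcal F_{I,\lambda}$ is proper and surjective. Its fibre powers are closed algebraic subspaces of products of relative Quot schemes. By cohomological descent, we may replace the cubical diagram by the diagram of these Čech nerves, which is algebraic with proper maps. The spectral sequence is therefore one of mixed Hodge structures [De].

The spanning classes constructed in (a) show that the degree $m$ part of $K_I(\lambda)$ is pure of weight $m$. The differential on page $r$ changes $m$ by $1-r$, so it vanishes for $r\ge2$.

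(c) Put $\delta(F)=\deg F-\lambda_{\operatorname{rk}F}$, so that $\delta(0)=\delta(E)=0$. Concavity gives
$$\delta(F\cap F')+\delta(F+F')\ge\delta(F)+\delta(F'),$$
where the sum is saturated. If $F_0$ maximizes $\delta$, then $\delta(F\cap F_0)\ge\delta(F)$ for all $F$. So Lemma 3.1 applies outside $\mathrm{Bun}_{\le\lambda}$, and $\Theta_\lambda=H^*(\mathrm{Bun}_{\le\lambda})$. The edge map from $K_0(\lambda)$ is restriction, which is surjective. Degeneration forces $H_\ell K_\bullet(\lambda)=0$ for $\ell>0$. ∎

The Euler characteristic in (c) is a form of the Laumon–Rapoport formula [LR].

### Hecke operators

For $1\le j\le k$, let $\mathcal H_j$ be the stack of inclusions $E'\subset E$ with $Q=E/E'\cong\mathbb C_o^{\,j}$. It is a Grassmann bundle over the stack of $E'$ and over the stack of $E$. Put $U=\ker(E_o\to Q)$. An element $c\in H_j$ defines a class on $\mathcal H_j$, by evaluation on the Chern roots of $Q$ and $U$.

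If $F\subset E$ is a subbundle of rank $i$ and $F'=F\cap E'$, then
$$\deg F-\deg F'=\dim F_o/(F_o\cap U)\ge(\varpi_j)_i.\tag{4.2}$$
Equality holds exactly when $F_o\subset U$ or $U\subset F_o$. Saturation thus gives a proper map from the pullback of $\mathcal F_{I,\lambda}$ via $E'$ to $\mathcal F_{I,\lambda+\varpi_j}$. Pull back to $\mathcal H_j$, multiply by $c$, and push forward along this map. This defines
$$\mathsf T_c:K_I(\lambda)\to K_I(\lambda+\varpi_j),$$
of degree $\deg c-2j(k-j)$. It commutes with the differential.

The construction works in a family over $o\in C$, so $\mathsf T_c$ is independent of $o$. Operators at distinct points commute, since both composites come from the same correspondence. Hence all the $\mathsf T_c$ commute.

**Lemma 4.3.** *For each $I$ and $j$, there is a homogeneous $c\in H_j$ such that $\mathsf T_c$ is bijective on $K_I(\lambda)$ for all $\lambda$.*

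*Proof.* The operator preserves the filtration (4.1), which is finite in each degree. By (4.2), the associated graded operator $H^*(\mathcal F_\nu)\to H^*(\mathcal F_{\nu+\varpi_j})$ is given by the correspondence in which $U$ is comparable with every $F_{i,o}$. This is a Grassmann bundle over $\mathcal F_{\nu+\varpi_j}$, whose fibre dimension $N$ depends only on $I$ and $j$. Take $c=c_1(Q)^N$. Its fibre integral is a nonzero constant.

The Chern characters of corresponding graded pieces of the two flags differ by $[o]$ times a polynomial in Chern classes of bundles at $o$. So the generators $u,\alpha,\beta$ are unchanged, and each $\phi$ is translated by such a polynomial. Fibre integrals of these polynomials involve only the generators $u$. The graded operator is therefore a nonzero scalar plus an operator that lowers polynomial degree in the $\phi$'s. It is invertible. ∎

### Sufficiently concave $\lambda$

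Write $\lambda\gg0$ if $m_j(\lambda)\ge N_0$ for all $j<k$. Choose $N_0$ so that $\mathcal S\otimes\mathcal N_\lambda^{-1}$ has no higher cohomology for $\lambda\gg0$. This is possible by Serre vanishing on a product of projective spaces.

**Proposition 4.4.** *For $\lambda\gg0$, we have $H^i(Y,\mathcal E_\lambda)=0$ for $i\ne k-1$, and there are isomorphisms*
$$H^*(\mathrm{Bun}_{\le\lambda})\cong t^\kappa H^{k-1}(Y,\mathcal E_\lambda).$$
*Within this range of $\lambda$, they carry $\mathsf T_c$ to multiplication by $\Delta_c$.*

*Proof.* Put $M_\lambda=H^0(Y,\mathcal S\otimes\mathcal N_\lambda^{-1})$. By flatness, it is a free $A$-module and commutes with base change. Duality and (2.5) give the vanishing statement and
$$\operatorname{Hom}_A(M_\lambda,A)=t^{k-k^2}H^{k-1}(Y,\mathcal E_\lambda).$$

*The pairing.* Restrict the universal bundle to direct sums of line bundles of degrees $\nu_1,\dots,\nu_k$. Write their first Chern classes as $x_a+\sum_s(\xi_{a,s}e_s+\zeta_{a,s}e_s')+\nu_a[o]$. Denote this restriction by $\gamma\mapsto\gamma|_\nu$. It is given by
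$$u_m=\sum_a\frac{x_a^m}m,\qquad\alpha_{m,s}=\sum_ax_a^{m-1}\xi_{a,s},\qquad\beta_{m,s}=\sum_ax_a^{m-1}\zeta_{a,s},$$
$$\phi_m=\sum_ax_a^{m-1}\nu_a+(m-1)\sum_{a,s}x_a^{m-2}\xi_{a,s}\zeta_{a,s}.$$

Let $v_m$ be the vector field $\dot\rho=-z^{m-1}\rho$ on $J$. Equivalently, $v_m=\sum_ax_a^{m-1}\partial/\partial\eta_a$. On sections of $\Lambda^\bullet((\Omega^1_J)^{\oplus g})$ of degree $-d$ in $\rho$, let

- $u_m$ act by multiplication by $\sum_a x_a^m/m$;
- $\alpha_{m,s}$ act by multiplication by $d_su_m$;
- $\beta_{m,s}$ act by contraction with $v_m$ in the $s$th copy;
- $\phi_m$ act by the Lie derivative along $v_m$.

On a term $y^{-\nu}\sigma_\nu$ as in (2.3), these operators are given by exactly the restriction formulas above, with $\xi_{a,s}=d_sx_a\wedge{}$ and $\zeta_{a,s}=\partial/\partial(d_s\eta_a)$. They therefore define an action of $H^*(\mathrm{Bun}_{k,d})$.

Let $\varepsilon(\sigma)\in A$ be the coefficient of $\prod_{s,m}d_su_m$ in the pullback of $\sigma$ to the section $\rho=1$. The map $\varepsilon$ has degree $-gk^2$. For $\sigma\in M_\lambda$ define
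$$\langle\gamma,\sigma\rangle=\varepsilon(\gamma\cdot\sigma)=\sum_\nu\varepsilon(\gamma|_\nu\cdot\sigma_\nu).\tag{4.3}$$
By (2.3), only split bundles lying in $\mathrm{Bun}_{\le\lambda}$ occur. So we obtain a graded map
$$H^*(\mathrm{Bun}_{\le\lambda})\to t^{gk^2}\operatorname{Hom}_A(M_\lambda,A)=t^\kappa H^{k-1}(Y,\mathcal E_\lambda).\tag{4.4}$$

*Bijectivity.* Near $\rho=1$, use the coordinates $u_m,p_m$, where $\rho=\exp(-\sum p_mz^{m-1})$. Then $v_m=\partial/\partial p_m$. Every Taylor coefficient at $p=0$ of every component of $\sigma$ is thus a scalar multiple of $\langle\gamma,\sigma\rangle$ for a monomial $\gamma$.

Modulo the irrelevant ideal of $A$, these functionals have no common kernel, because the fibre of $Y$ over $0$ is integral. By graded Nakayama, (4.4) is surjective. Its two sides have the same Hilbert series, by Lemma 2.2 and Proposition 4.2(a),(c). So it is bijective.

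*Hecke operators.* Localization on the Grassmann bundle gives
$$(\mathsf T_c\gamma)|_\nu=\sum_{|S|=j}\frac{c(x_S,x_{S^c})}{\prod_{a\in S,\,b\notin S}(x_a-x_b)}\,\gamma|_{\nu-1_S}.$$
Comparing with (2.2) and (4.3), we get $\langle\mathsf T_c\gamma,\sigma\rangle=\langle\gamma,\Delta_c\sigma\rangle$. ∎

### Proof of Theorem 4.1

Let $R=\operatorname{Sym}_{\mathbb C}(H_1\oplus\dots\oplus H_k)$. Grade it by $\mathbb Z^k\times\mathbb Z$, giving $c\in H_j$ the degree $(\varpi_j,\deg c-2j(k-j))$. Call a graded $R$-module *local* if, for each $j$, some homogeneous element of $H_j$ acts bijectively.

Consider two bounded complexes of graded $R$-modules.

- The first is $K=\bigoplus_\lambda K_\bullet(\lambda)$, with $c$ acting by $\mathsf T_c$.
- The second, $K'$, is the Čech complex of $\bigoplus_\lambda t^\kappa\mathcal E_\lambda$, with $c$ acting by $\Delta_c$. We use a finite cover by affine sets $\{\Delta_{c_1}\cdots\Delta_{c_k}\ne0\}$, with $c_j\in H_j$ homogeneous. Čech degree $i$ is placed in homological degree $k-1-i$.

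The terms of both are finite sums of local modules. For $K$ this is Lemma 4.3, and for $K'$ it holds by construction.

Let $\bar K$ and $\bar K'$ be the quotient complexes that retain only the degrees $\lambda\gg0$. By Propositions 4.2(c) and 4.4, they have isomorphic homology modules, concentrated in degree zero. So $\bar K\cong\bar K'$ in the derived category of graded $R$-modules.

Let $M$ be local, and let $N$ be a graded module supported in degrees with $m_j(\lambda)<N_0$, for one $j$. We claim that $\operatorname{Ext}_R^*(M,N)=0$. Choose $c\in H_j$ acting bijectively on $M$. Let $N_e$ be the quotient of $N$ by its part with $m_j(\lambda)\le-e$. A power of $c$ kills $N_e$, so $\operatorname{Ext}^*_R(M,N_e)=0$. In each degree the system $(N_e)$ is eventually constant. This gives an exact sequence of graded modules
$$0\to N\to\prod_eN_e\to\prod_eN_e\to0,$$
and the claim follows.

The kernels of $K\to\bar K$ and $K'\to\bar K'$ are finite extensions of complexes of such modules $N$. Therefore
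$$\operatorname{Hom}(K_1,K_2)=\operatorname{Hom}(K_1,\bar K_2)\qquad\text{for }K_1,K_2\in\{K,K'\}$$
in the derived category. The isomorphism $\bar K\cong\bar K'$ and its inverse thus lift uniquely to $K$ and $K'$. By uniqueness the lifts are mutually inverse. Hence, for every $\lambda$,
$$H_\ell K_\bullet(\lambda)\cong t^\kappa H^{k-1-\ell}(Y,\mathcal E_\lambda).$$
Proposition 4.2(b) completes the proof. ∎

## 5. Proof of Theorem A

### Hermitian bundles

For a holomorphic bundle $E$ on $C$, put $E^\dagger=\tau^*\overline{E^\vee}$. Let $\mathcal B_n$ be the smooth real stack of rank $n$ bundles with an isomorphism $\psi:E\to E^\dagger$ satisfying $\psi^\dagger=\psi$.

The Hermitian metrics for which $\psi$ is an isometry form a contractible space. Such a metric descends $E$ to $\Sigma$, and identifies the compatible holomorphic structures with unitary connections on $\Sigma$. So $\mathcal B_n$ has the homotopy type of the union of the classifying spaces of the gauge groups. We use three known facts.

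- The Yang–Mills flow gives $H^*(\mathcal B_n^{ss})=H^*_{U(n)}(X_n)$, where $\mathcal B_n^{ss}$ is the locus on which $E$ is semistable [HL1].
- For $n\ge1$, the stack $\mathcal B_n$ has two components, each with Poincaré series $G_n$ [HL2, §2]. The stack $\mathcal B_0$ is a point.
- The restriction $H^*(\mathcal B_n)\to H^*(\mathcal B_n^{ss})$ is injective [B1, Theorem 1.1; B2, §5].

Call $F\subset E$ *isotropic* if the induced map $F\to F^\dagger$ is zero. Let $\Gamma^n\to\mathcal B_n$ be the family of cones on the isotropic subbundles of positive degree.

If $E$ is semistable, the fibre is a point. Otherwise $E_{>0}$ is nonzero, and it is isotropic because $E_{>0}^\dagger$ has negative slopes. Lemma 3.1 and (3.1) give
$$\mathbb H(\Gamma^n)=H^*_{U(n)}(X_n).\tag{5.1}$$

Let $\Gamma^n_{k,d}$ be the stratum on which the largest member of the chain has rank $k$ and degree $d\ge1$. Put $\Gamma^n_k=\bigcup_d\Gamma^n_{k,d}$, and let $\Gamma_0^n=\mathcal B_n$ be the vertex. Then $\Gamma^n_{\le k}$ is closed in $\Gamma^n$, and $\Gamma^n_{k,\ge d}$ is closed in $\Gamma^n_k$.

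Write $\Theta_{k,d}=\Theta_{(0,\dots,0,d)}$. If a bundle $F$ of degree $d\ge1$ is not positive, then $F_{>0}$ is nonzero and proper. By Lemma 3.1, the fibre of $\Gamma_{(0,\dots,0,d)}$ over $F$ then has $H_c^*=0$. So $\Theta_{k,d}$ can be computed over the open substack $\mathrm{Bun}^+_{k,d}$ of positive bundles. In particular it is a module over $H^*(\mathrm{Bun}^+_{k,d})$.

**Lemma 5.1.** *Let $n=2k+m$, $N_d=d+k(g-1)$ and $c=2mN_d+2kd+k^2(g-1)$. Then*
$$\mathbb H(\Gamma^n_{k,d})=t^{c-1}\,\Theta_{k,d}\otimes H^*(\mathcal B_m).$$

*Proof.* Let $\mathcal I^n$ be the smooth stack of Hermitian bundles with an isotropic subbundle $F$ of rank $k$ and degree $d$. Put $E_0=F^\perp/F$. The map $\mathcal I^n\to\mathrm{Bun}_{k,d}\times\mathcal B_m$ is a fibrewise homotopy equivalence. Indeed, scaling by $\operatorname{diag}(s,1,s^{-1})$, with $s$ real and tending to $0$, retracts it onto the split objects $F\oplus E_0\oplus F^\dagger$. Moreover, $\Gamma^n_{k,d}$ is the pullback of $\Gamma_{(0,\dots,0,d)}\times\mathbb R_{>0}$ to $\mathcal I^n$.

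It remains to show that $\mathcal I^n\to\mathcal B_n$ is relatively orientable of codimension $c$ (compare [HLR]). Its relative tangent complex is built from
$$R\Gamma(C,\mathcal Hom(F,E_0))\quad\text{and}\quad R\Gamma(C,\mathcal Hom(F,F^\dagger))^\tau.$$
Riemann–Roch gives the codimension. The first term is complex, hence oriented.

For the second, $H_1(\mathrm{Bun}_{k,d};\mathbb Z)$ is generated by the loops $F_\theta=F'\oplus L(-\gamma(\theta))$, where $\gamma$ is a loop in $C$. Put $\hat F=F'\oplus L$. The inclusion $\mathcal Hom(\hat F,\hat F^\dagger)\subset\mathcal Hom(F_\theta,F_\theta^\dagger)$ has cokernel supported at the distinct points $\gamma(\theta)$ and $\tau\gamma(\theta)$. The real sections of this cokernel are identified with its sections at $\gamma(\theta)$, a complex vector space. So the determinant line is orientable along the loop. ∎

By Proposition 4.2, $\Theta_{k,d}$ starts in degree at least $-2(k-1)d+O(1)$. Hence only finitely many strata contribute in each degree.

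### Adding a semistable summand

For $m\ge1$, write $H^*(\mathcal B_m^{ss})=H^*_{SU(m)}(X_m)[u]$, where $u$ is the degree two class of the centre. Let $n=2k+m$, and let
$$\mu:\mathcal B_{2k}\times\mathcal B_m^{ss}\to\mathcal B_n,\qquad(E_1,E_0)\mapsto E_1\oplus E_0.$$

**Lemma 5.2.** *For every locally closed union of strata, indexed by a set $\Xi$, pullback defines a map*
$$\mu^*:\mathbb H(\Gamma^n_\Xi)\to\mathbb H(\Gamma^{2k}_\Xi)\otimes H^*(\mathcal B_m^{ss}),$$
*compatibly with the long exact sequences. On $\Gamma^n_{k,d}$, it is restriction from $\mathcal B_m$ to $\mathcal B_m^{ss}$, followed by multiplication by a class*
$$e_d\in H^{2mN_d}(\mathrm{Bun}^+_{k,d}\times\mathcal B_m^{ss}).$$
*This class has degree $mN_d$ in $u$, with invertible leading coefficient. In particular, $\mu^*$ is injective on $\mathbb H(\Gamma^n_{k,d})$.*

*Proof.* The space $\Gamma^{2k}\times\mathcal B_m^{ss}$ is closed in $\mu^*\Gamma^n$. In each stratum, its complement consists of the chains whose largest member $F$ is not contained in $E_1$. Such an $F$ has a nonzero map to $E_0$, so it is not positive, and the fibre over $F$ has $H_c^*=0$. The closed embedding therefore induces isomorphisms on $\mathbb H$ for all $\Xi$. This defines $\mu^*$.

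On $\Gamma^n_{k,d}$ we may restrict to the open substack $\mathcal I^{n,+}$ where $F$ is positive. There $\operatorname{Hom}(F,E_0)=0$. Hence the pullback of $\mathcal I^{n,+}$ along $\mu$ is $\mathcal I^{2k,+}\times\mathcal B_m^{ss}$. Comparing relative tangent complexes shows that this fibre square is clean, with excess bundle $H^1(C,\mathcal Hom(F,E_0))$.

The excess intersection formula [Q, §3] gives the stated description, with $e_d$ the Euler class of this bundle. The bundle has complex rank $mN_d$, and the scalars of $E_0$ act on it with weight one. This gives the leading coefficient. ∎

**Proposition 5.3.** $\displaystyle P(\mathbb H(\Gamma^n))=P(H^*(\mathcal B_n))+\sum_{k,d\ge1}P(\mathbb H(\Gamma^n_{k,d})).$

*Proof.* First fix $k\ge1$ and filter $\Gamma^n_k$ by $d$. The differential $\partial_r$ of the resulting spectral sequence raises $d$ by $r$. We prove by induction on $r\ge1$ that $\partial_r=0$ for all $n\ge2k$. By the induction hypothesis, page $r$ equals the first page.

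Take $m=1$ and $x\in\mathbb H(\Gamma^{2k}_{k,d})$. By Lemma 5.2, the class $e_d(x\otimes1)$ is pulled back from rank $2k+1$. Since $\mu^*$ commutes with $\partial_r$,
$$(\partial_r\otimes1)\big(e_d(x\otimes1)\big)=e_{d+r}\,y$$
for some $y$. The left side has degree at most $N_d$ in $u$. The right side has degree at least $N_d+r$ unless it vanishes. So both vanish. Taking the coefficient of $u^{N_d}$ gives $\partial_rx=0$.

Thus $\partial_r=0$ in rank $2k$. Injectivity of $\mu^*$ gives $\partial_r=0$ in every rank. This completes the induction, and shows that $\mu^*$ is injective on all of $\mathbb H(\Gamma^n_k)$.

Next, $\Gamma^{2k}_{\ge k}=\Gamma^{2k}_k$. So this injection factors through $\mathbb H(\Gamma^n_k)\to\mathbb H(\Gamma^n_{\ge k})$, which is therefore injective. For $k=0$ the latter map is the restriction $H^*(\mathcal B_n)\to H^*(\mathcal B_n^{ss})$, which is also injective. Hence all the sequences
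$$0\to\mathbb H(\Gamma^n_k)\to\mathbb H(\Gamma^n_{\ge k})\to\mathbb H(\Gamma^n_{\ge k+1})\to0$$
are exact. ∎

*Proof of Theorem A.* Put $p=k$ and $q=k+m$. In the notation of Lemma 5.1,
$$(c-1)+\big((g-1)k^2+1\big)=2qd+2pq(g-1).$$
By Theorem 4.1 and (2.1), summing over $d$ shows that each component of $\mathcal B_m$ contributes $\sum_it^iP^i_{p,q}$. There are two components when $p<q$, accounting for $(p,q)$ and $(q,p)$, and one when $p=q$. The vertex contributes $2G_n=P^0_{0,n}+P^0_{n,0}$. Now apply (5.1) and Proposition 5.3. ∎

## 6. Proof of Theorem B

The formula for $\chi_{p,q}$ follows from Lemma 2.2 and (2.1), by summing a geometric series in $d$. For $1\le p\le q$ we have $P^i_{p,q}=0$ when $i\ge p$, since $Y\to\mathfrak c$ has fibres of dimension $p-1$. It remains to compute $P^1_{2,q}$.

Take $k=2$, and write $f=(z-a)^2-b$ and $\rho=v_0+v_1(z-a)$. The variables $a,b,v_0,v_1$ have degrees $2,4,0,-2$. Then
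$$Y=\mathbb A^1_a\times Y',\qquad Y'=\mathbb A^1_b\times\mathbb P^1,\qquad D_Y=\{v_0^2=bv_1^2\}.$$
Let $\mathcal U$ be the logarithmic cotangent bundle of $Y'$, graded as a bundle of 1-forms. Its determinant is trivial of degree zero, and
$$\mathcal W=\mathcal O\,da\oplus\mathcal O\,d\log(v_0^2-bv_1^2)\oplus\mathcal U.$$
Therefore
$$P(H^1(Y,\mathcal E_{(0,d)}))=\frac{t^{-g}(1+t)^{2g}}{1-t^2}\,P\Big(H^1\big(Y',\Lambda^\bullet(\mathcal U^{\oplus g})(d-2)\big)\Big).\tag{6.1}$$

The field $v_1^2\partial_{v_0}+2v_0\partial_b$ kills $v_0^2-bv_1^2$ and defines a nowhere vanishing section of $\mathcal U^\vee(1)$. This gives
$$0\to t^{-3}\mathcal O(-1)\to\mathcal U\to t^3\mathcal O(1)\to0.$$
The extension class lies in $H^1(\mathbb P^1,\mathcal O(-2))[b]$, on which $SL_2$, acting on $(v_0,v_1)$, acts trivially. So the sequence can be made $SL_2$-equivariant.

Filter $\operatorname{Sym}^m\mathcal U(d-2)$ with quotients $t^{3j}\mathcal O(j+d-2)$, for $j=m,m-2,\dots,-m$. In the associated spectral sequence, the irreducible representation of dimension $e$ can occur in only two terms:
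$$t^{3(e+1-d)}H^0(\mathbb P^1,\mathcal O(e-1))[b]\quad\text{and}\quad t^{3(1-d-e)}H^1(\mathbb P^1,\mathcal O(-e-1))[b].$$
The second occurs exactly when $m\ge d+e-1$ and $m\equiv d+e-1\pmod2$. By Schur's lemma and a comparison of degrees, the differential between them is a scalar times $b^e$.

For $b\ne0$ the bundle $\mathcal U$ is trivial on the fibres, by the toric description in §2. Since $d\ge1$, the group $H^1$ is therefore $b$-torsion, and the scalar is nonzero. So each occurrence of the second term contributes
$$t^{5-3d-3e}\frac{(1-t^{2e})(1-t^{4e})}{(1-t^2)(1-t^4)}.$$

The multiplicity of $\operatorname{Sym}^m\mathcal U$ in $\Lambda^\bullet(\mathcal U^{\oplus g})$ is $\binom{2g}{g-m}-\binom{2g}{g-m-2}$. Its sum over the allowed $m$ telescopes to $\binom{2g}{g+1-d-e}$. Substituting in (6.1) and (2.1) proves the theorem. ∎

## 7. Proof of Theorem C

Let $T\subset U(n)$ be the diagonal torus. By localization, the torsion submodule is the kernel of $H^*_{U(n)}(X_n)\to H_T^*(X_n^T)$. By Theorem A, the first assertion follows if the image has Poincaré series at most $\sum_{p+q=n}P^0_{p,q}$.

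The coordinates $(a_0\cdots a_g,a_1,\dots,a_g)$ identify $X_n^T$ with $\{\pm1\}^n\times T^g$. Let $\epsilon_i$ be the $i$th sign, and put $\epsilon_S=\prod_{i\in S}\epsilon_i$. A class in the image has the form
$$\sum_{S\subset\{1,\dots,n\}}\epsilon_S\sigma_S,\qquad\sigma_S\in\mathbb C[x_1,\dots,x_n]\otimes\Lambda[d_sx_i].$$
By Weyl invariance, it is determined by the elements $\sigma_{\{1,\dots,p\}}$, for $0\le p\le n$, which are $S_p\times S_q$-invariant. We establish two constraints for each pair $i\ne j$.

**(i)** *If $S$ contains both or neither of $i,j$, then $\sigma_S$ is a polynomial in $x_i+x_j$, $x_ix_j$, the other variables, and their differentials.*

This is Baird's argument from [B1]. Restrict to $\mathrm{Hom}(\pi_1\Sigma,L)$, where $L=U(2)\times U(1)^{n-2}$ has its $U(2)$ block in positions $i,j$. Average over multiplication of $a_0$ by $-1\in U(2)$. This selects exactly the terms in question.

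Fix the block determinants of $a_0\cdots a_g$, which are signs. The projection to $L^g$ then has fibres $S^0$ or $S^2$, on which the involution is antipodal. Their quotients are rationally acyclic. So for each choice of signs, the averaged class comes from $H_L^*(L^g)$. This ring is generated by the invariant polynomials and their differentials. Taking signed sums over the choices proves (i).

**(ii)** *If $S$ contains exactly one of $i,j$, and $\alpha=x_i-x_j$, then $\sigma_S\in(\alpha,d_1\alpha,\dots,d_g\alpha)^g$.*

Fix $E\subset\{1,\dots,g\}$. Let $X_E\subset X_n^T$ be the subgroup on which the $i$th and $j$th entries of $a_s$ agree for $s\in E$. The reflections in the $U(2)$ block form a copy of $\mathbb{CP}^1$. Multiplying $a_s$ by such a reflection, for each $s\in E$, does not change $a_s^2$. This defines a $T$-map $X_E\times(\mathbb{CP}^1)^E\to X_n$.

Pull back our class and integrate over $(\mathbb{CP}^1)^E$ by localization. The two fixed reflections change the signs $\epsilon_i$ and $\epsilon_j$ respectively. So the $\epsilon_S$-component of the integral is $\pm(2/\alpha)^{|E|}\sigma_S|_{X_E}$. Thus $\sigma_S$ becomes divisible by $\alpha^{|E|}$ when we set $d_s\alpha=0$ for $s\in E$. As $E$ is arbitrary, (ii) follows.

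Now let $\sigma=\sigma_{\{1,\dots,p\}}$; by symmetry assume $p\le q$. It descends to a rational form on the space $\mathbb A^n$ of pairs $(f,h)$. By (i) it is regular in codimension one, hence regular.

Where $f$ has distinct roots, the resultant $\mathrm{Res}$ defines a normal crossing divisor. By (ii), $\sigma/\mathrm{Res}^{g}$ is a logarithmic form there. Hence $\sigma/\mathrm{Res}^{g-1}$ gives a section of $\mathcal E_{p,q}$ over the distinct-root locus, and also off $D$. By Lemma 2.1 the remaining set has codimension at least two, so the section extends to $Z_{p,q}$. The resultant has degree $2pq$, so this injective assignment preserves degrees. This proves the bound.

For $n\ge4$ and $g\ge1$, the term $d=e=1$ in Theorem B shows that $P^1_{2,n-2}\ne0$. So there is torsion. For example, $H^*_{U(4)}(X_4)$ has a nonzero torsion class in degree $4g-1$.

Finally, a compact $T$-space $X$ of this kind is equivariantly formal exactly when $\dim H^*(X)=\dim H^*(X^T)$. For a subtorus $T'$ we have
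$$\dim H^*(X^T)\le\dim H^*(X^{T'})\le\dim H^*(X),$$
so formality passes to $X^{T'}$. Each of the other groups listed has a subtorus with centralizer $U(4)\times U(1)^r$. Its fixed set in the representation variety is $X_4\times X_1^r$, which is not equivariantly formal. ∎
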